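\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}_k}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof for Dunkl Riesz transforms]{Riesz transforms for the Dunkl transform: a short proof by harmonic majorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Amri and Sifi that the Dunkl Riesz transforms are bounded on $L^p$ for all $1<p<\infty$. It consists of the Cauchy--Schwarz inequality and an integration by parts, with a power of an invariant harmonic majorant as weight.
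\end{abstract}

\maketitle

\section{Introduction}
The classical Riesz transforms on $\RN$ are the Fourier multipliers
$$\widehat{R_j(f)}(\xi)=-i\frac{\xi_j}{\norm{\xi}}\widehat f(\xi),\qquad j=1,\dots,N.$$
Their boundedness on $L^p(\RN,dx)$, $1<p<\infty$, can be proved either through singular integrals or through harmonic functions on the upper half-space \cite{S}. We take the second route to study the operators $\cR_j$ which have the same symbols with respect to the Dunkl transform.

In Dunkl's theory \cite{D}, partial derivatives are perturbed by difference terms attached to a finite reflection group $G$, and the usual product and chain rules fail. The operators $\cR_j$ were introduced by S.~Thangavelu and Y.~Xu \cite{TX}. B.~Amri and M.~Sifi \cite[Theorem 3.3]{AS} proved that they are bounded on $L^p$, $1<p<\infty$, for every root system and every nonnegative multiplicity. They computed the kernel of $\cR_j$, verified a H\"ormander condition relative to the orbits of $G$, and adapted the Calder\'on--Zygmund theory to that condition. The square function estimates of J.~Dziuba\'nski and A.~Hejna \cite{DH} also rest on Calder\'on--Zygmund theory.

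Three other methods have since been used. A.~Hejna \cite{H} obtained dimension-free bounds from the Bellman function of Nazarov and Treil \cite{NT}. This function is defined piecewise and has to be mollified, and the proof needs estimates for its reflection terms as well as pointwise bounds for the Poisson kernel. F.~D'Emilio and B.~D.~Wick \cite{DW} improved the constants by applying It\^o's formula with jumps to Burkholder's function. S.~Mukherjee \cite{M}, following Ouyang, Spector and Stockdale \cite{OSS}, proved a weak type $(1,1)$ bound by solving an obstacle problem for the square root of the Dunkl Laplacian; see \cite{CJLL,O} for abstract versions of the method. This route requires a variational inequality, bounds for its solution, the level set property of Sobolev functions, and finally interpolation.

Our proof needs none of these tools, and no maximal function. Given $f\in L^p$ and $h\in L^{p/(p-1)}$ with $1<p\leq2$, we dominate their Poisson integrals $u$ and $v$ by means of a single positive, $G$-invariant harmonic function $W$:
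$$|u|\leq W,\qquad |v|\leq W^{p-1}.$$
The pairing of $\cR_j(f)$ with $h$ is an integral of a derivative of $u$ times a derivative of $v$, and we split it by the Cauchy--Schwarz inequality with the weights $W^{p-2}$ and $W^{2-p}$. These weights are smooth because $W$ is positive, and they obey the ordinary rules of calculus because $W$ is invariant. Both factors are then estimated by completing the same square. About the Poisson kernel we use only that it is positive, symmetric, invariant and of mass one. The argument does not give the weak type $(1,1)$ estimate, and its constant, unlike those of \cite{H,DW}, contains the order of $G$.

The closest earlier work is \cite{H}, which follows the scheme of Dragi\v{c}evi\'c and Volberg \cite{DV}. We start from the same classical identity, Proposition \ref{rep} below. Our weights are modelled on one branch of the Nazarov--Treil function, where $|u|$ stands in place of $W$. The use of the Laplacian of $W^p$ comes from Stein's treatment of the $g$-function \cite[Chapter IV]{S}, and building a weight from both functions of a pairing is familiar from extrapolation theory \cite{RdF}. What we believe to be new is the use of an invariant harmonic majorant, which removes the case distinction, the mollification and the estimates of reflection terms all at once.

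Section 2 recalls the standard facts that we need. Section 3 contains the whole proof, followed by an application.

\section{Preliminaries}
General references for this section are \cite{D,J,R3}.

Let $R\subset\RN$ be a reduced root system with $\norm{\alpha}^2=2$ for all $\alpha\in R$, let $R_+$ be a positive subsystem, and let $G$ be the group generated by the reflections $\sigma_\alpha.x=x-\langle\alpha,x\rangle\alpha$. Fix a $G$-invariant function $k:R\to[0,\infty)$ and put
$$\gamma_k=\sum_{\alpha\in R_+}k(\alpha),\qquad dm_k(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)}dx.$$
The measure $m_k$ is $G$-invariant. We write $\norm{\cdot}_{p,k}$ for the norm of the complex space $L^p(m_k)$.

The Dunkl operators are
\begin{equation}\label{T}
T_jf=\partial_jf+\sum_{\alpha\in R_+}k(\alpha)\alpha_j\,\delta_\alpha f,\qquad
\delta_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha.x)}{\langle\alpha,x\rangle}.
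\end{equation}
They preserve $C^\infty(\RN)$ and $C_c^\infty(\RN)$. The Dunkl Laplacian $\Delta_k=\sum_jT_j^2$ is given, off the reflecting hyperplanes, by
\begin{equation}\label{lap}
\Delta_kf(x)=\Delta f(x)+2\sum_{\alpha\in R_+}k(\alpha)\Big(\frac{\partial_\alpha f(x)}{\langle\alpha,x\rangle}-\frac{f(x)-f(\sigma_\alpha.x)}{\langle\alpha,x\rangle^2}\Big),
\end{equation}
and it is symmetric:
\begin{equation}\label{sym}
\int_{\RN}\chi\,\Delta_kf\,dm_k=\int_{\RN}f\,\Delta_k\chi\,dm_k,\qquad f\in C^\infty(\RN),\ \chi\in C_c^\infty(\RN).
\end{equation}

For $\xi\in\RN$, the Dunkl kernel $x\mapsto E_k(i\xi,x)$ is the solution of $T_jf=i\xi_jf$, $j=1,\dots,N$, with $f(0)=1$. It satisfies $|\partial_x^\nu E_k(i\xi,x)|\leq\norm{\xi}^{|\nu|}$ for every multi-index $\nu$ \cite{R2}. The Dunkl transform
$$\cF f(\xi)=\frac1{c_k}\int_{\RN}f(x)E_k(-i\xi,x)\,dm_k(x),\qquad c_k=\int_{\RN}e^{-\norm{x}^2/2}dm_k(x),$$
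extends to a unitary operator on $L^2(m_k)$, whose inverse has the kernel $c_k^{-1}E_k(i\xi,x)$ (Plancherel's theorem, \cite{J}).

On the half-space $\RN\times(0,\infty)$ put $\cL=\partial_t^2+\Delta_k$. We call a smooth function $u$ \emph{harmonic} if $\cL u=0$, and \emph{invariant} if $u(g.x,t)=u(x,t)$ for all $g\in G$. The Poisson integral of $f\in C_c(\RN)$ is
$$P_tf(x)=\frac1{c_k}\int_{\RN}e^{-t\norm{\xi}}\cF f(\xi)E_k(i\xi,x)\,dm_k(\xi),\qquad t>0.$$
Differentiation under the integral sign shows that it is harmonic and that
\begin{equation}\label{FP}
\cF(T_jP_tf)=i\xi_je^{-t\norm{\xi}}\cF f,\qquad \cF(\partial_tP_tf)=-\norm{\xi}e^{-t\norm{\xi}}\cF f.
\end{equation}
Moreover $P_tf(x)=\int_{\RN}\cP_t(x,y)f(y)\,dm_k(y)$, where for all $g\in G$
\begin{equation}\label{ker}
\cP_t(x,y)=\cP_t(y,x)=\cP_t(g.x,g.y)>0,\qquad\int_{\RN}\cP_t(x,y)\,dm_k(y)=1.
\end{equation}
These properties are inherited by subordination from the heat kernel; see \cite{R1,RV}, or the summary in \cite[Section 3.1]{H}. By Jensen's inequality they give, for $0\leq w\in C_c(\RN)$ and $1<p\leq 2$,
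\begin{equation}\label{jen}
P_t(w^{p-1})\leq(P_tw)^{p-1},\qquad \norm{P_tw}_{p,k}\leq\norm{w}_{p,k}.
\end{equation}

Let $\nabla$ be the ordinary gradient in all the variables $(x,t)$, and set
$$\Gamma(u)=\norm{\nabla u}^2+\sum_{\alpha\in R_+}k(\alpha)|\delta_\alpha u|^2.$$
From (\ref{T}), the Cauchy--Schwarz inequality and $\alpha_j^2\leq2$ we get
\begin{equation}\label{TG}
|T_ju|^2\leq(1+2\gamma_k)\Gamma(u),\qquad |\partial_tu|^2\leq\Gamma(u).
\end{equation}
We shall use three rules for smooth functions on the half-space.
\begin{itemize}
\item[(i)] If $\omega$ and $\phi$ are real and $\omega$ is invariant, then
$$\cL(\omega\phi)=\omega\,\cL\phi+2\langle\nabla\omega,\nabla\phi\rangle+\phi\,\cL\omega.$$
\item[(ii)] If $W$ is positive, invariant and harmonic, and $b\in\mathbb{R}$, then
$$\cL(W^b)=b(b-1)W^{b-2}\norm{\nabla W}^2.$$
\item[(iii)] If $u$ is harmonic, then $\cL(|u|^2)=2\Gamma(u)$.
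\end{itemize}
All three are read off from (\ref{lap}). An invariant factor passes through the difference terms, so (i) and (ii) are the usual product and chain rules. For (iii), apply $|z|^2-|z'|^2=2\operatorname{Re}\big(\bar z(z-z')\big)-|z-z'|^2$ to the difference terms.

\section{Riesz transforms for the Dunkl transform}
The Riesz transform $\cR_j$, $j=1,\dots,N$, is the operator on $L^2(m_k)$ given by
\begin{equation}\label{rm}
\cF(\cR_j(f))(\xi)=-i\frac{\xi_j}{\norm{\xi}}\cF f(\xi).
\end{equation}
By \cite[Theorem 5.3]{TX}, this is the principal value operator considered in \cite{AS}. Plancherel's theorem shows that $\cR_j^*=-\cR_j$. Our only tool is the following weighted estimate.

\begin{theorem}\label{key}
Let $1<p\leq2$ and $|b|\leq1$. Let $u$ and $W$ be harmonic, with $W$ positive and invariant. Suppose that
$$W^b|u|^2\leq W^p\qquad\text{and}\qquad M=\sup_{t>0}\int_{\RN}W(x,t)^p\,dm_k(x)<\infty.$$
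Then
$$\int_0^\infty\!\!\int_{\RN}t\,W^b\,\Gamma(u)\,dm_k\,dt\leq\frac{10M}{p-1}.$$
\end{theorem}

\begin{proof}
Consider the smooth positive function
$$F=W^b|u|^2+\frac4{p-1}W^p.$$
Since $F\leq\frac5{p-1}W^p$, we have
\begin{equation}\label{size}
\int_{\RN}F(x,t)\,dm_k(x)\leq\frac{5M}{p-1},\qquad t>0.
\end{equation}

We first bound $\cL F$ from below. Write $\Gamma=\Gamma(u)$ and $Z=|u|\norm{\nabla W}/W$. The rules (i)--(iii) and the inequality $\norm{\nabla|u|^2}\leq2|u|\sqrt\Gamma$ give
$$\cL(W^b|u|^2)\geq W^b\big(2\Gamma-4|b|Z\sqrt\Gamma+b(b-1)Z^2\big).$$
By (ii) and the hypothesis $W^p\geq W^b|u|^2$,
$$\frac4{p-1}\cL(W^p)=4p\,W^{p-2}\norm{\nabla W}^2\geq4W^bZ^2.$$
Adding the two inequalities and using $|b|\leq1$, we obtain
\begin{equation}\label{sub}
\cL F\geq W^b\Big(\Gamma+\big(\sqrt\Gamma-2|b|Z\big)^2+(4-b-3b^2)Z^2\Big)\geq W^b\,\Gamma.
\end{equation}

It remains to integrate (\ref{sub}). For $0<\varepsilon<1$ let $\psi(t)=(t-\varepsilon)(1-\varepsilon t)$. This function is nonnegative on $I=[\varepsilon,1/\varepsilon]$ and vanishes at both ends, so two integrations by parts give
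\begin{align*}
\int_I\psi\,\partial_t^2F\,dt&=(1-\varepsilon^2)\big(F(x,\varepsilon)+F(x,1/\varepsilon)\big)-2\varepsilon\int_IF\,dt\\
&\leq F(x,\varepsilon)+F(x,1/\varepsilon).
\end{align*}
Choose $\chi\in C_c^\infty(\RN)$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and let $\chi_n(x)=\chi(x/n)$. By homogeneity, $|\Delta_k\chi_n|\leq n^{-2}\norm{\Delta_k\chi}_\infty$. Multiply (\ref{sub}) by $\psi(t)\chi_n(x)$ and integrate, using the last display for $\partial_t^2F$ and (\ref{sym}) for $\Delta_kF$. In view of (\ref{size}), we get
$$\int_I\int_{\RN}\psi\,\chi_n\,W^b\,\Gamma\,dm_k\,dt\leq\frac{5M}{p-1}\Big(2+\frac{\norm{\Delta_k\chi}_\infty}{n^2}\int_I\psi\,dt\Big).$$
Let $n\to\infty$ and then $\varepsilon\to0$. Since $\chi_n\to1$ and $\psi(t)\to t$ pointwise, Fatou's lemma completes the proof.
\end{proof}

Next we express $\cR_j$ through Poisson integrals. The identity is well known (see \cite[Lemma 2.1]{DV} and \cite[Section 3.2]{H}), and we include its proof.

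\begin{proposition}\label{rep}
For $f,h\in C_c(\RN)$,
$$\int_{\RN}\cR_j(f)\,\overline h\,dm_k=4\int_0^\infty t\int_{\RN}T_jP_tf\;\overline{\partial_tP_th}\;dm_k\,dt.$$
\end{proposition}

\begin{proof}
By (\ref{FP}) and Plancherel's theorem, the inner integral on the right equals
$$\int_{\RN}-i\xi_j\norm{\xi}e^{-2t\norm{\xi}}\,\cF f(\xi)\,\overline{\cF h(\xi)}\,dm_k(\xi).$$
Now use $4\int_0^\infty te^{-2t\norm{\xi}}dt=\norm{\xi}^{-2}$ and (\ref{rm}). Fubini's theorem applies because $\cF f\,\overline{\cF h}\in L^1(m_k)$.
\end{proof}

We can now prove the theorem of Amri and Sifi, with an explicit constant.

\begin{theorem}\label{main}
For every $1<p<\infty$ and $j=1,\dots,N$, the operator $\cR_j$ extends from $L^2(m_k)\cap L^p(m_k)$ to a bounded operator on $L^p(m_k)$. Its norm is at most
$$C_p=80\,|G|\sqrt{1+2\gamma_k}\,\max\Big(p-1,\frac1{p-1}\Big).$$
\end{theorem}

\begin{proof}
Let $1<p\leq2$ and $q=p/(p-1)$. Take $f,h\in C_c(\RN)$ with $\norm{f}_{p,k}=\norm{h}_{q,k}=1$, and define
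$$w(x)=\max_{g\in G}\,\max\big(|f(g.x)|,\ |h(g.x)|^{1/(p-1)}\big).$$
Then $w$ is a nonzero $G$-invariant function in $C_c(\RN)$, and
$$|f|\leq w,\qquad|h|\leq w^{p-1},\qquad\int_{\RN}w^p\,dm_k\leq2|G|.$$
Let $u$, $v$ and $W$ be the Poisson integrals of $f$, $h$ and $w$. By (\ref{ker}) and (\ref{jen}), $W$ is positive and invariant, and
$$|u|\leq W,\qquad|v|\leq W^{p-1},\qquad\sup_{t>0}\int_{\RN}W^p\,dm_k\leq2|G|.$$
Hence Theorem \ref{key} applies to $u$ with $b=p-2$ and to $v$ with $b=2-p$. Proposition \ref{rep}, (\ref{TG}) and the Cauchy--Schwarz inequality yield
\begin{align*}
\Big|\int_{\RN}\cR_j(f)\,\overline h\,dm_k\Big|
&\leq4\sqrt{1+2\gamma_k}\,\Big(\int_0^\infty\!\!\int_{\RN}t\,W^{p-2}\,\Gamma(u)\,dm_k\,dt\Big)^{1/2}\\
&\qquad\qquad\times\Big(\int_0^\infty\!\!\int_{\RN}t\,W^{2-p}\,\Gamma(v)\,dm_k\,dt\Big)^{1/2}\\
&\leq4\sqrt{1+2\gamma_k}\;\frac{20\,|G|}{p-1}=C_p.
\end{align*}
Taking the supremum over $h$ gives $\norm{\cR_j(f)}_{p,k}\leq C_p$. Since $\cR_j^*=-\cR_j$, taking instead the supremum over $f$ gives $\norm{\cR_j(h)}_{q,k}\leq C_p=C_q$, which covers all exponents $q\geq2$. The theorem follows because, for $1<r<\infty$, the space $C_c(\RN)$ is dense in $L^r(m_k)$, and in $L^2(m_k)\cap L^r(m_k)$ for the sum of the two norms.
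\end{proof}

The applications given in \cite{AS} follow as they do there. For instance, the generalized Riesz inequalities take the following form.

\begin{corollary}
For $1<p<\infty$, $r,s=1,\dots,N$ and every Schwartz function $f$,
$$\norm{T_rT_sf}_{p,k}\leq C_p^2\norm{\Delta_kf}_{p,k}.$$
\end{corollary}

\begin{proof}
The functions $T_rT_sf$ and $\cR_r\cR_s(-\Delta_kf)$ have the same Dunkl transform $-\xi_r\xi_s\cF f$. Apply Theorem \ref{main} twice.
\end{proof}

\end{document}
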